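\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Theory for the maximal bandwidth of the giant magneto-optical Kerr rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much light a magnetic crystal can rotate over a range of
frequencies, when it is bare or covered by any passive, isotropic, nonmagnetic
coating. Without assuming small Kerr angles or a band model, we derive a sum
rule bound in terms of the optical constants. For absorbing crystals we also
obtain the exact broadband optimum as the value of a convex problem. At a plasma
edge with small magnetic splitting $\Delta$ and damping $\gamma$, the largest
integrated Kerr amplitude in a window of width $W$ is
$(\Delta/4)\ln[W/(\Delta+\gamma)]+O(\Delta)$. Without damping, the largest total
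bandwidth of a $90^\circ$ rotation at full reflectivity is
$(\Delta/2\pi)\ln(W/\Delta)+O(\Delta)$. Both prefactors are exact.
\end{abstract}
\maketitle

How large the magneto-optical Kerr effect can be made is an old question in
magnetic read-out and in nonreciprocal optics. Feil and Haas~\cite{Feil} showed
that a plasma edge strongly enhances the rotation. For CeSb, Pittini
{\em et al.}~\cite{Pittini} reported $90^\circ$ at 0.46~eV together with a jump
to $-90^\circ$, while band calculations gave up to $60^\circ$~\cite{Yaresko}.
Pustogowa, H\"ubner, and Bennemann~\cite{PHB} reproduced the jump with a Drude
term and one interband transition. They showed that it occurs when the complex
Kerr ratio $\kappa$ becomes imaginary with $|\kappa|>1$, and they attributed it
mainly to nonmagnetic optical properties. Their conditions locate the jump,
which in CeSb lies in a deep minimum of the reflectivity. They leave open how
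much light can be rotated, and over which spectral range.

At a {\em single} frequency the limit is known. Mansuripur~\cite{Mansuripur}
gave a figure of merit for weak Kerr signals. Tamagnone
{\em et al.}~\cite{Tamagnone} bounded rotators of any angle, building on network
theory~\cite{Kawakami}, and recent bounds on tunable optics also hold frequency
by frequency~\cite{Nadarloo}. Causality, however, couples different frequencies.
This is exploited in the theory of broadband matching to one
load~\cite{Fano,Helton} and in the dispersion relations for bare magnetic
surfaces~\cite{Smith}. For the Faraday effect of a plasma slab an approximate
rotation--bandwidth product has been given~\cite{Monticone}. We are not aware of
an attainable broadband limit for the Kerr effect of a dispersive crystal.

In this paper we derive such a limit. The main step is to find a variable that
is analytic in the frequency and in which the Kerr amplitude is concave, for
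rotations of any size. This gives first an explicit bound, Eq.~(\ref{bound}),
and then the exact optimum, Eq.~(\ref{dual}). For a plasma edge we obtain the
closed forms (\ref{edge}) and (\ref{band}).

We consider the polar geometry at normal incidence, with time dependence
$e^{-i\omega t}$. The crystal fills a half-space and has circular indices
$n_\pm$, where $n_\pm^2=\epsilon_\pm=1+\chi_{xx}\pm i\chi_{xy}$. We write
$\delta=n_+-n_-\not\equiv0$ and $x_\pm=\re n_\pm$. In the upper half of the
$\omega$ plane the $n_\pm$ are analytic, $x_\pm>0$, and
$n_\pm(-\omega^*)=n_\mp(\omega)^*$. We assume the usual behavior for
$|\omega|\to\infty$: uniformly, $n_\pm$ tend to a positive constant and
$\delta=O(|\omega|^{-2})$. Statements on the real axis refer to boundary values
and hold almost everywhere.

Let the incident field have unit amplitude along $x$, and let $r_\pm$ be the
circular reflection amplitudes. The reflected field has $\kappa=E_y/E_x$,
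intensity $R$, and rotation $\varphi=\frac12\arg(r_+/r_-)$. The amount of
rotated light is measured by the Kerr amplitude
\begin{equation}
A=|E_y|=\tfrac12|r_+-r_-|,\qquad A^2=R\,\frac{|\kappa|^2}{1+|\kappa|^2}.
\label{amp}
\end{equation}
For vanishing ellipticity, $A=\sqrt R\,|\sin\varphi|$.

By a coating we mean any linear, time-invariant, laterally uniform structure
that is causal and passive and acts in the same way on all polarizations. Its
thickness, dispersion, and loss are arbitrary. It is a two-port with reflection
amplitudes $r_o$ from outside and $r_i$ from inside and transmission amplitudes
$t,t'$, all referred to vacuum. Summing multiple reflections gives
\begin{equation}
r_\pm=r_o+\frac{tt'\rho_\pm}{1-r_i\rho_\pm},\qquad
\rho_\pm=\frac{1-n_\pm}{1+n_\pm}.
\label{refl}
\end{equation}
The crystal sees the admittance $Y=(1-r_i)/(1+r_i)$, and the bare surface has
$Y=1$. In the upper half-plane $Y$ is analytic, $\re Y\ge0$, and
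$Y(-\omega^*)=Y(\omega)^*$. We call such functions admissible. From
Eq.~(\ref{refl}),
\[
r_+-r_-=-\frac{tt'(1+Y)^2\,\delta}{2(Y+n_+)(Y+n_-)} .
\]
Passivity requires $|tt'|\le1-|r_i|^2=4\,\re Y/|1+Y|^2$. Thus
\begin{equation}
A\le f(Y):=\frac{|\delta|\,\re Y}{|Y+n_+|\,|Y+n_-|},
\label{f}
\end{equation}
with equality for a lossless coating. Conversely, every admissible $Y$ is the
limit, almost everywhere, of admittances of lossless reciprocal
two-ports~\cite{real}. We may therefore optimize over $Y$.

We now introduce the variable
\begin{equation}
L=u+i\theta=\ln(Y+n_+)-\ln(Y+n_-)
=\delta\int_0^1\frac{d\lambda}{Y+n_-+\lambda\delta},
\label{L}
\end{equation}
with principal logarithms. It is analytic in $\omega$ and obeys $|\theta|\le\pi$
and $|L|\le|\delta|/\min x_\pm$. With $N=n_++n_-^*$ we also define two angles
that depend on the crystal alone,
\begin{equation}
\sin\alpha=\frac{|\delta|}{|N|},\qquad
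\cos\alpha=\frac{2\sqrt{x_+x_-}}{|N|},\qquad \beta=\arg N ,
\label{angles}
\end{equation}
where $0\le\alpha\le\pi/2$ and $|\beta|\le\pi/2$. Put $F_\pm=Y+n_\pm$. Inserting
$N=F_++F_-^*-2\,\re Y$ and $x_\pm=\re F_\pm-\re Y$, one verifies
\[
|\delta|^2\,\re Y=\re(N^*F_+F_-^*)-x_-|F_+|^2-x_+|F_-|^2 .
\]
Division by $|NF_+F_-|$ yields the exact relation
\begin{equation}
f\sin\alpha=\cos(\theta-\beta)-\frac{x_-e^{u}+x_+e^{-u}}{|N|}.
\label{key}
\end{equation}
The cosine must be nonnegative, so $|\theta-\beta|\le\pi/2$. The only other
possibility, $\theta=\pm\pi$ with $\beta=\mp\pi/2$, is excluded by
$\im N=\im(F_+-F_-)$.

On the strip $|\theta-\beta|\le\pi/2$ the right side of Eq.~(\ref{key}) is a
{\em concave} function of $L$. The part $K(\omega)$ of the strip where it is
nonnegative is therefore closed and convex. Moreover, $K(\omega)$ is exactly the
set of finite values of $L$ for $\re Y\ge0$, with $L=0$ for $Y=\infty$. Indeed,
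given $L\in K(\omega)$, one solves $F_+/F_-=e^L$ for $Y$, and the identity above
shows that $\re Y\ge0$.

The last fraction in Eq.~(\ref{key}) is at least $\cos\alpha$. Hence
\begin{equation}
\cos(\theta-\beta)\ge\cos\alpha+A\sin\alpha .
\label{cos}
\end{equation}
Replacing the left side by 1 gives $A\le\tan(\alpha/2)$. This is the
single-frequency limit; it is the bound of Ref.~\cite{Tamagnone} for a
$90^\circ$ rotator, with $n_\pm$ in place of the circular conductivities. In
particular $A\le\sin\alpha$. The right side of Eq.~(\ref{cos}) is at least
$\cos(\alpha-\arcsin A)$, and so
\begin{equation}
\arcsin A+|\theta-\beta|\le\alpha .
\label{point}
\end{equation}

The single-frequency limit requires $\theta=\beta$, which causality does not in
general allow at all frequencies. Since $L=O(|\omega|^{-2})$, its integral along
any line $\im\omega=\eta>0$ vanishes. We let $\eta\to0$ in the imaginary part by
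dominated convergence. As $\theta$ is even, $\int_0^\infty\theta\,d\omega=0$ for
every coating. Integrating Eq.~(\ref{point}), we find our first result:
\begin{equation}
\int_0^\infty\arcsin A\;d\omega\;\le\;
S:=\int_0^\infty\alpha\,d\omega-\Bigl|\int_0^\infty\beta\,d\omega\Bigr| .
\label{bound}
\end{equation}
Here $S$ contains only the optical constants of the crystal. By
Eq.~(\ref{amp}), the frequencies at which the jump threshold $|\kappa|\ge1$ of
Ref.~\cite{PHB} is reached with $R\ge R_0$ have total width at most
$S/\arcsin\sqrt{R_0/2}$.

A companion bound follows because $\cos\sqrt y$ is convex for $0\le y\le\pi^2$.
Equation~(\ref{cos}) then gives
$A\le\tan(\alpha/2)[1-(\theta-\beta)^2/\alpha^2]$, and by the Cauchy--Schwarz
inequality
\begin{equation}
\int_0^\infty A\,d\omega\le\int_0^\infty\tan\frac\alpha2\,d\omega
-\frac{\left(\int_0^\infty\beta\,d\omega\right)^2}
{\int_0^\infty\alpha^2\cot(\alpha/2)\,d\omega}.
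\label{cs}
\end{equation}
This is strictly below the integrated single-frequency limit whenever
$\int_0^\infty\beta\,d\omega\ne0$.

So far we have used one sum rule for $L$. We now show that all such rules
together give the exact optimum. For this step let the crystal be absorbing, in
the sense that $x_\pm\ge m>0$ in the upper half-plane and that $n_\pm$ are the
Poisson integrals of their boundary values. Sums of damped Drude and Lorentz
terms have these properties. Let $\mu(\omega)\ge0$ be a bounded even weight,
not almost everywhere zero, for example the indicator of a band and its mirror
image. In any frequency unit, put $\zeta=(\omega-i)/(\omega+i)$, and let $\psi$
run over the functions $p(\zeta)/(\omega+i)^2$ with $p$ a complex polynomial.
Our second result is
\begin{equation}
\sup_{\rm coatings}\int_{-\infty}^{\infty}\mu A\,d\omega
=\inf_\psi\int_{-\infty}^{\infty}\max_{L\in K(\omega)}
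\Bigl[\mu f+\re\frac{\psi L}{\delta}\Bigr]d\omega ,
\label{dual}
\end{equation}
with $f$ given by Eq.~(\ref{key}). Furthermore, the optimal admittance is unique.

To prove this, let ${\cal C}$ be the set of measurable functions $g$ on the real
axis with $\delta g\in K(\omega)$. By Eq.~(\ref{L}), $|g|\le1/m$. Thus
${\cal C}$ is convex, closed, and bounded in $L^2(d\omega/(1+\omega^2))$, and
hence weakly compact. The functional $P(g)=\int\mu f\,d\omega$, evaluated at
$L=\delta g$, is concave. It is continuous on ${\cal C}$ because
$f\le\tan(\alpha/2)$ is integrable, and so it is weakly upper semicontinuous.
The minimax theorem~\cite{Sion} gives
\[
\max_{g\in{\cal C}}\inf_\psi\Bigl[P(g)+\re\!\int\psi g\,d\omega\Bigr]
=\inf_\psi\max_{g\in{\cal C}}\Bigl[P(g)+\re\!\int\psi g\,d\omega\Bigr].
\]
On the right the maximum can be taken separately at each frequency, which gives
the right side of Eq.~(\ref{dual}). On the left,
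$2i\int\psi g\,d\omega=\oint p\,g\,d\zeta$. The infimum is $-\infty$ unless all
these integrals vanish, that is, unless $g$ extends to a bounded analytic
function in the upper half-plane. The left side is therefore the maximum of $P$
over the analytic members of ${\cal C}$.

Every admissible $Y$ gives such a member, $g=L/\delta$, by Eq.~(\ref{L}). For the
converse take an analytic $g\not\equiv0$ in ${\cal C}$ and put
$G=(e^{\delta g}-1)/\delta$. On the real axis $G=1/(Y+n_-)$ with $\re Y\ge0$.
There $|G|\le1/m$ and $\re(1/G)\ge x_-$. In the half-plane
$\ln|G|\le\ln(1/m)+|\delta|/m$, which is majorized by a Poisson integral. Hence
$G$ is bounded~\cite{Hardy}, and consequently $\re G>0$. The positive harmonic
function $\re(1/G)$ dominates the Poisson integral of its boundary values, so it
dominates $x_-$. Thus $Y=1/G-n_-$ is analytic with $\re Y\ge0$.

It remains to check the symmetry of the maximizer, which is nonzero because
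$Y=1$ already gives $P>0$. For $x_\pm>0$, Eq.~(\ref{key}) is strictly concave on
$K(\omega)$. Two maximizers therefore agree where $\mu>0$ and, being bounded and
analytic, everywhere. The substitution $Y(\omega)\to Y(-\omega^*)^*$ preserves
$P$, so the unique maximizer is admissible. Lossless coatings approach it, and
their integrals converge by dominated convergence. This proves
Eq.~(\ref{dual}). Each choice of $p$ gives a rigorous upper bound, and convex
minimization over polynomials of increasing degree converges to the optimum.

We now present results for a plasma edge, where the enhancement of
Ref.~\cite{Feil} occurs. We need only the local form of the permittivity. Let
$\epsilon(\omega,s,\gamma)$ be smooth near $(\omega_0,0,0)$ with $\omega_0>0$,
analytic in $\omega$, and real for real $\omega$ at $\gamma=0$. With
$\nu=\omega-\omega_0$ and $k>0$ we take
\begin{equation}
\epsilon=k(\nu+s+i\gamma)+\mbox{terms of second order},\qquad
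\epsilon_\pm=\epsilon(\omega,\pm\Delta/2,\gamma).
\label{model}
\end{equation}
To first order, $\Delta>0$ is the distance between the two circular edges and
$\gamma\ge0$ is their width. This covers a Drude term combined with magnetically
split interband transitions. It also covers free carriers in a field, for which
$\Delta$ is the cyclotron frequency.

We fix a sufficiently small $W>0$, denote the window $|\nu|\le W/2$ by $I$, and
let $\sigma=\Delta+\gamma$ be small. The ratio $\Delta/\gamma$ is arbitrary. The
positive constants $c,C$ and the $O$ terms below do not depend on $\Delta$,
$\gamma$, or the coating. Our third result is
\begin{equation}
\sup_{\rm coatings}\int_I A\,d\omega
=\frac\Delta4\Bigl[\ln\frac{W}{\Delta+\gamma}+O(1)\Bigr],
\label{edge}
\end{equation}
and the same formula holds with $\arcsin A$ in place of $A$.

For the upper bound we first localize the sum rule. In the upper half-disc
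$|\nu|\le2W$ we have $\re\partial_\omega\epsilon\ge k/2$, and
$\im\epsilon\ge0$ on its diameter. Therefore
$\re n=\im\epsilon/(2\,\im n)\ge c\,\im\nu$. Near the arc $|\nu|=W$ also
$|\epsilon|\ge c$, so $|\delta|\le C\Delta$ and $|L|\le C\Delta/\im\nu$. The weight
\[
h(\nu)=(1-\nu^2/W^2)(1+2\nu^2/W^2)
\]
satisfies $|h|\le6\,\im\nu/W$ on the arc, $h\ge0$ on $[-W,W]$, and $h\ge1$ on
$I$. We apply Cauchy's theorem to $h(\nu)L(\omega+i\eta)$ on the half-disc of
radius $W$ and let $\eta\to0$. This gives
$\int_{-W}^Wh\theta\,d\nu=O(\Delta)$. By Eq.~(\ref{point}),
\begin{equation}
\int_I\arcsin A\,d\omega\le\int_{-W}^{W}h\,(\alpha+\beta)\,d\nu+O(\Delta).
\label{local}
\end{equation}

Next we estimate $\alpha+\beta$ for $\gamma>0$. The point $\theta=\alpha+\beta$,
$e^{2u}=x_+/x_-$ lies in $K(\omega)$. Thus $\alpha+\beta$ is the largest value of
$\theta$ for $\re Y\ge0$, and it lies in $[0,\pi]$. We write
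$\theta=\im\int ds\,\partial_sn/(Y+n)$ and note that $1/(Y+n)$ lies in the disc
whose center and radius both equal $1/(2\,\re n)$. With
$a=\arg\partial_s\epsilon$ and $b=\pi-\arg\epsilon$ it follows that
\begin{equation}
\alpha+\beta\le\int_{-\Delta/2}^{\Delta/2}\!ds\,
\frac{|\partial_sn|+\im\partial_sn}{2\,\re n}
=\int_{-\Delta/2}^{\Delta/2}\!ds\,
\frac{|\partial_s\epsilon|}{4|\epsilon|}\,
\frac{1-\cos(a+b/2)}{\sin(b/2)} .
\label{ab}
\end{equation}
On the real axis $c\gamma\le\im\epsilon\le C\gamma$, $|a|\le C\gamma$, and
$b\ge c\gamma$. By Taylor's formula the last fraction is at most
\[
\tan(b/4)+|a|+\frac{a^2}{2\sin(b/2)}\le\tan(b/4)+C\gamma .
\]
Moreover $\re\epsilon=k\nu+O(\nu^2+\sigma)$. With a large constant $M$ we
distinguish three ranges.

(i) For $|\nu|\le M\sigma$ we use $|\epsilon|\ge c\gamma$. Then
$\alpha+\beta\le\min(\pi,C\Delta/\gamma)=O(\Delta/\sigma)$, which contributes
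$O(\Delta)$ to Eq.~(\ref{local}).

(ii) On the opaque side, $\nu<-M\sigma$, we have $b\le C\gamma/|\nu|$. Then
$\alpha+\beta\le C\Delta\gamma/\nu^2$, which again contributes $O(\Delta)$.

(iii) On the transparent side, $\nu>M\sigma$, we use $\tan(b/4)\le1$. Then
$h(\alpha+\beta)\le(\Delta/4\nu)[1+O(\nu+\sigma/\nu)]$, which contributes
$(\Delta/4)\ln(W/\sigma)+O(\Delta)$.

Together these give the upper bound in Eq.~(\ref{edge}). It extends to
$\gamma=0$ by Fatou's lemma applied to $h(\alpha+\beta)$.

For the lower bound we choose the admissible function
\begin{equation}
Y_0(\omega)=\sqrt{k(\omega_0^2-\omega^2)/2\omega_0}\, .
\label{Y0}
\end{equation}
It describes a low-pass filter that transmits just where the crystal is opaque.
Let $w=\omega_0-\omega$, and let $J$ be the interval $M\sigma\le w\le W/2$. Up to
relative errors $O(w+\sigma/w)$ we have there $Y_0=\sqrt{kw}$,
$n_\pm=i\sqrt{kw}$, and $\delta=k\Delta/(2i\sqrt{kw})$.
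Equations~(\ref{f}) and (\ref{L}) then give
\begin{equation}
f(Y_0)=\frac{\Delta}{4w}\bigl[1+O(w+\sigma/w)\bigr],\qquad
\theta(Y_0)=-\frac{\Delta}{4w}\bigl[1+O(w+\sigma/w)\bigr].
\label{tail}
\end{equation}
Integration of $f(Y_0)$ over $J$ completes the proof of Eq.~(\ref{edge}).

Two comparisons show the meaning of this result. For the bare surface
$A\le|\delta|\le\int ds\,|\partial_s\epsilon|/(2|\epsilon|^{1/2})$, whose
integral over $I$ is $O(\Delta)$. The logarithm is thus a gain that only a
coating can supply. On the other hand, for $W/4\le w\le W/2$ the quantity
$\tan\alpha$ is of order $\Delta/\gamma$. The integrated single-frequency limit
is therefore at least of order $\Delta W/\sigma$. It exceeds the true optimum by
a factor of order $(W/\sigma)/\ln(W/\sigma)$, which diverges for a sharp edge.

The filter (\ref{Y0}) spreads a small rotation over a wide range. For $\gamma=0$
the same area can be concentrated into bands of giant rotation. Fix
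$0<\varphi_0\le\pi/2$. Take the supremum over coatings of the total width of the
frequencies in $I$ with $A\ge\sin(\varphi_0-\eta)$, and call its limit for
$\eta\to0$ the bandwidth $B(\varphi_0)$. We show that
\begin{equation}
B(\varphi_0)=\frac{\Delta}{4\varphi_0}\Bigl[\ln\frac W\Delta+O(1)\Bigr],
\qquad\mbox{so that}\qquad
B(90^\circ)=\frac{\Delta}{2\pi}\Bigl[\ln\frac W\Delta+O(1)\Bigr],
\label{band}
\end{equation}
where the remainder may depend on $\varphi_0$. This width is reached with $R=1$
and without ellipticity.

The upper bound follows from Eq.~(\ref{edge}) for $\arcsin A$. For the lower
bound we note that $n_\pm$ are imaginary on $J$, with $\alpha=-\beta=\pi/2$. Thus
$Y\mapsto L$ maps the half-plane $\re Y>0$ conformally onto the strip
$-\pi<\theta<0$. For a lossless coating Eq.~(\ref{refl}) equals
$(n_\pm-Y^*)/(n_\pm+Y)$ times a phase common to both helicities. On $J$ this gives
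$|r_\pm|=1$ and $\varphi=-\theta$ modulo $\pi$. It therefore suffices to make
$\theta$ close to $-\varphi_0$ on a large enough set. We use a rapidly rotating
phase, a device known from the theory of analytic discs~\cite{Poletsky}.

By Eq.~(\ref{tail}) we can choose $M$ such that $|\theta(Y_0)|<\varphi_0$ on $J$.
At fixed $\omega\in J$, map the unit disc conformally onto the set of $Y$ with
$-\varphi_0<\theta<0$, sending the origin to $Y_0(\omega)$. By the mean value
theorem, the fraction $|\theta(Y_0)|/\varphi_0$ of the unit circle goes to the
line $\theta=-\varphi_0$. We shrink the disc slightly and truncate the Taylor
series of the map. This gives a polynomial $q(z)$ with $q(0)=0$ and
$\re(Y_0+q)>0$ on $|z|=1$. It has $|\theta(Y_0+q)+\varphi_0|<\eta/2$ on a
fraction of the circle that falls short of $|\theta(Y_0)|/\varphi_0$ by as
little as we wish.

By continuity the same polynomial serves at nearby frequencies. We can thus
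divide $J$ into finitely many intervals $J_j$, each with one polynomial $q_j$.
Let $0\le v_j\le1$ be smooth, supported inside $J_j$, and equal to 1 except very
near its ends. Define
\[
Q_T(\omega)=\sum_jv_j(\omega)\,q_j(e^{i\omega T})\quad(\omega>0),\qquad
Q_T(-\omega)=Q_T(\omega)^* .
\]
Then $\re(Y_0+Q_T)\ge0$ on the real axis.

The function $Q_T$ is a finite sum of terms $c_l(\omega)e^{il\omega T}$ with
$l\ge1$. Each $c_l$ is smooth and of compact support, so
$c_l(\omega)=\int\hat c_l(\tau)e^{i\omega\tau}d\tau$ with $\hat c_l$ real and
integrable. Dropping the part $\tau<-lT$ makes each term bounded and analytic in
the upper half-plane. It changes $Q_T$ uniformly by at most a number $e_T$ that
tends to zero as $T\to\infty$. Adding $Y_0+e_T$ to the truncated sum therefore
gives an admissible function.

For $T\to\infty$ the phase $e^{i\omega T}$ becomes uniformly distributed on each
$J_j$. The set where $|\theta+\varphi_0|<\eta$ then has, up to an arbitrarily
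small loss, at least the width
\[
\frac1{\varphi_0}\int_J|\theta(Y_0)|\,d\omega
=\frac{\Delta}{4\varphi_0}\Bigl[\ln\frac W\Delta+O(1)\Bigr].
\]
Approximation by lossless coatings preserves this estimate, which proves
Eq.~(\ref{band}). The resulting spectrum is a comb, and $B$ is the summed width
of its teeth.

These results make the relation of the giant rotation to magnetism quantitative.
The position $\omega_0$ is fixed by the nonmagnetic response, in line with
Ref.~\cite{PHB}. Without damping, even an arbitrarily weak magnetization permits
$90^\circ$ at full reflectivity. The attainable area and bandwidth, however, are
set up to a logarithm by the magnetic splitting
$\Delta\simeq2|\chi_{xy}|/(d\chi_{xx}/d\omega)$. The plasma frequency and the
interband energies enter the prefactor only through this ratio.

Equations~(\ref{bound}), (\ref{cs}), and (\ref{dual}) need no small parameter
and can be applied to measured or calculated optical constants, such as those
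of CeSb. We have not evaluated them numerically. Equations~(\ref{edge}) and
(\ref{band}) are asymptotic laws for a sharp edge and are not a fit to CeSb.
The upper bounds hold for every coating as defined above. Attainability refers,
as usual in matching theory, to the class of all passive causal two-ports, and a
stack of prescribed materials or thickness may achieve less. Oblique incidence
and patterned or birefringent coatings, for which $Y$ becomes a matrix, remain
open.

\end{document}
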